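\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\dhat}[1]{\wh{\wh{#1}}}
\newcommand{\gen}[1]{\langle #1 \rangle}
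\newcommand{\mat}[4]{\bigl(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\bigr)}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\csn}{csn}
\DeclareMathOperator{\vol}{vol}

\title[Fourier inversion and the Weil representation]{Fourier inversion and the Weil representation in algebraically closed valued fields: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C60; Secondary 11S80, 11F27}
\keywords{Motivic integration, Fourier transform, Weil representation}

\begin{document}

\begin{abstract}
We give short proofs of Yin's theorems on exponential integrals in the Hrushovski-Kazhdan theory: Fourier inversion, stability of the Schwartz space, and linearity of the Weil representation of $\SL_2$. The last of these is reduced to completing one square, and no multiplier has to be computed. The proofs use four formal rules of integration. We also observe that the ring of values, as Yin defines it, is zero, and show that the same rules hold in a nonzero ring built from bounded sets.
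\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hrushovski and Kazhdan \cite{HK} assign to definable sets in an algebraically closed valued field $\VF$ volumes that lie in a Grothendieck ring. Building on \cite[\S 11]{HK}, Yin \cite{Y} adjoins a tautological additive character $\psi$ to such a ring and studies the Fourier transform
\[
\wh f(y) = \int f(x)\,\psi(x \cdot y)\,dx .
\]
The central identity of that paper is the inversion formula \cite[Theorem~4.6]{Y}. Its final theorem says that the Segal-Shale-Weil operators $\tilde R_\sigma$, suitably normalized, form a linear representation of $\SL_2$ on the Schwartz space \cite[Theorem~6.16]{Y}. We give short proofs of both, as Theorems~\ref{thm:inv} and~\ref{thm:weil} below. From \cite{Y} we take only definitions.

The original route to the second theorem is long. It evaluates Gaussian integrals over arbitrary discs and finds the Weil index of every nondegenerate binary form. It extracts relations among Gauss sums by comparing these computations. It then determines the multiplier in five cases from the Bruhat decomposition, and checks in each case that the normalization cancels it. Our proof has three steps.
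\begin{enumerate}[{Step} 1.]
\item A Schwartz function is invariant under translation by some fixed disc. This follows by taking standard parts in one elementary extension, and it shows at once that each $\tilde R_\sigma$ is invertible.
\item Outside the Borel subgroup $B$, the operator $\tilde R_\sigma$ has a Gaussian kernel. Completing a square gives $\tilde R_\sigma \tilde R_\tau = \tilde R_{\sigma\tau}$ whenever $\tau, \sigma\tau \notin B$.
\item Any product is reduced to Step~2 by multiplying it on the right by a sufficiently general third matrix.
\end{enumerate}

Two points about the statements should be made now. First, with the definitions exactly as they stand in \cite{Y}, the ring of values is zero (Proposition~\ref{prop:zero}). This gives a valid but empty proof of both theorems, and our arguments do not use it. The constructions of \cite{Y} are intended for any version of the Hrushovski-Kazhdan integral, and so we argue from four rules. They hold in the version of \cite{Y}, and also in a bounded version whose ring is nonzero (Proposition~\ref{prop:bounded}).

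Second, \cite[\S 6]{Y} chooses square roots of parameters whenever it needs them. We make this explicit by proving the theorem on $\SL_2$ over a parameter field that is closed under square roots. Any two matrices are defined over such a field. By the first point, this convention leaves out no case of the statement in \cite{Y}.

Section~\ref{sec:prelim} lists the rules and Section~\ref{sec:int} adds the character. Section~\ref{sec:fourier} treats the Fourier transform and Section~\ref{sec:weil} the Weil representation. Section~\ref{sec:ring} concerns the ring of values and is not used in the proofs. Two lemmas on definable sets are postponed to Section~\ref{sec:tech}. We do not revisit the theory of distributions in \cite[\S 5]{Y}.

The devices we use have classical sources. Step~3 is Weil's way of extending a homomorphism from the big cell \cite[no.~42]{W}. Composing Gaussian kernels is standard over local fields \cite{W, LV, R}, and so are our evaluations of character integrals. Inversion is deduced from Fubini's theorem and orthogonality, as in \cite{Y} and, for discretely valued fields, in \cite{CL} and \cite[Proposition~8.3.5]{CLNV}. Step~1 is a form of definable compactness, for which see also \cite{A}. Our proof of it adapts the nonstandard proof of uniform continuity, and the auxiliary field it uses already appears in the first part of the proof of \cite[Lemma~7.5]{Y}.

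\section{Preliminaries}\label{sec:prelim}

\begin{conv}
Let $\VF$ be a sufficiently saturated algebraically closed valued field of residue characteristic $0$. Write $v : \VF^\times \to \Gamma$ for the valuation, $\OO$ for the valuation ring, $\MM$ for its maximal ideal, and $\rv$ for the map onto $\RV = \VF^\times/(1+\MM) \cup \{\infty\}$. We use the two-sorted language of \cite{Y}, with or without a cross-section, that is, a homomorphism $\csn : \Gamma \to \VF^\times$ with $v \circ \csn = \mathrm{id}$.

Parameters come from a small definably closed subfield $F$, which is $\VF(S)$ in \cite{Y}. Definable means $F$-definable, and $F\gen{x}$ is the definable closure of $F$ and a tuple $x$ in $\VF$. We assume that $v$ is nontrivial on $F$, as \cite{Y} does in order to enclose bounded sets in definable open polydiscs.

A \emph{disc} is a set $r\OO^n$ or $r\MM^n$ with $r \in \VF^\times$. It is \emph{over $F$} if $r \in F$. A set is \emph{bounded} if it lies in a disc.
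\end{conv}

We need two standard facts.
\begin{enumerate}[(F1)]
\item The theory eliminates quantifiers \cite[Theorem~2.6]{Ysec}. Hence an algebraically closed subfield that contains $F$ is an elementary substructure, provided that it contains $\csn(\gamma)$ for each of its values $\gamma$. This applies to $F^{\alg}$, in whose value group $v(F^\times)$ is cofinal. So a definable property that holds for all $r$ of large enough value holds for some $r \in F^\times$.
\item A definable subset of $\VF^n$ has $\VF$-dimension $<n$ if and only if it has empty interior. We then call it \emph{null}, and ``almost all'' means all outside a null set. If $Z \subseteq \VF^{n} \times \VF$ is null, then the fiber $Z_a \subseteq \VF$ is null for almost all $a$. (The dimension of a definable set is the largest transcendence degree of its points over the field generated by $F$ and the image of $\csn$. See \cite[\S 3]{HK} and \cite[\S 4]{Ysec}.)
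\end{enumerate}

\begin{defn}\label{defn:theory}
An \emph{integration theory} provides a commutative ring $\RR_F$ for each $F$, compatible homomorphisms for extensions of $F$, and a class of \emph{real functions} on each $\VF^n$. A real function $f$ has a value $f(x) \in \RR_{F\gen{x}}$ at each point $x$. The class contains the constants and the characteristic functions of definable sets. It is closed under sums, products, polynomial substitutions and extension of $F$.

A real function has an integral in $\RR_F$ over every bounded definable set. If it has \emph{bounded support}, that is, if it vanishes outside a disc over $F$, then $\int f$ is its integral over that disc. We write $\vol(X) = \int \one_X$ and require the following rules.
\begin{enumerate}[(R1)]
\item The integral is linear and compatible with extension of $F$. It is zero if $f(x) = 0$ for almost all $x$. Integrating out some of the variables gives a real function of the others, and Fubini's theorem holds.
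\item The integral is invariant under translations by $F^n$ and under $\SL_n(F)$.
\item $\vol(\OO)\vol(\MM) = 1$.
\item For every real function $f$ on $\VF^n$ there is a definable $W \subseteq \VF^n \times \RV^m$ such that $W_x = W_y$ implies $f(x) = f(y)$.
\end{enumerate}
An equality involving several variables is read in the ring attached to the field that they generate over $F$. Thus any variable that is not being integrated may be treated as an element of $F$.
\end{defn}

\begin{rem}\label{rem:yin}
In \cite{Y}, $\RR_F$ is the ring $\hat{\mathbf K}\mathbb R$. It is obtained from the graded Grothendieck ring $\mathbf K\,\mu\VF[*]$ of definable sets with volume forms by inverting a square root of $[\OO][\MM]$ and taking degree zero. This gives (R3). Integrals are taken with the default volume form. A function is by definition represented by a definable family of subsets of some $\RV^m$, which gives (R4). Fubini's theorem and (R2) are \cite[Theorems~5.22, 5.23]{Ysec}.

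In that theory an equality between values is witnessed by finitely many definable bijections. So the set of points at which it holds is a union of definable sets, and by compactness the witnesses can be chosen uniformly on any definable subset. This gives the vanishing clause of (R1). It also shows that a function which vanishes outside some disc vanishes outside a disc over $F$.
\end{rem}

Fix an integration theory. Put $q = \vol(\OO)$ and $|a| = q^{-1}\vol(a\OO)$ for $a \in F^\times$. In the notation of \cite{Y}, $|a| = \boldsymbol{m}_{v(a)}$.

\begin{lem}\label{lem:scale}
If $f$ is a real function on $\VF$ with bounded support, then $\int f(y)\,dy = |a| \int f(ay)\,dy$. Moreover $|ab| = |a||b|$, and $|a| = 1$ if $v(a) = 0$.
\end{lem}
\begin{proof}
Apply (R2) to the function $f(y)\one_\OO(s)$ and the map $(y,s) \mapsto (ay, s/a)$. This gives $q\int f = \vol(a\OO)\int f(ay)\,dy$. Taking $f = \one_{ab\OO}$ gives multiplicativity. The last assertion is clear.
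\end{proof}

\begin{nota}
The discs $r\OO^n$ and $r^{-1}\MM^n$ are \emph{dual} to each other. The dual of $D$ is $D^\perp = \{y : D \cdot y \subseteq \MM\}$. By Lemma~\ref{lem:scale} and (R3), $\vol(D)\vol(D^\perp) = 1$, so volumes of discs are units.
\end{nota}

\section{Integrable functions}\label{sec:int}

We recall the construction of \cite[\S 11]{HK} and \cite[\S 3]{Y}.

\begin{defn}
The $\MM$-invariant real functions on $\VF$ with bounded support form a commutative ring with unit $\one_\MM$ under
\[
(g * h)(t) = q\int g(s)h(t-s)\,ds .
\]
The $\OO$-invariant ones form an ideal. The quotient is $\CC_F$, written $\hat{\mathbf K}\mathbb C$ in \cite{Y}. It is an $\RR_F$-algebra. Let $\psi(a) \in \CC_{F\gen{a}}$ be the class of $\one_{a+\MM}$.

A function $f$ on $\VF^n$ with values $f(x) \in \CC_{F\gen{x}}$ is \emph{integrable} if there is a real function $\tilde f(x,t)$ on $\VF^{n+1}$, of bounded support and $\MM$-invariant in $t$, such that $\tilde f(x,\cdot)$ represents $f(x)$ for every $x$. Its integral is the class of $t \mapsto \int \tilde f(x,t)\,dx$. The integrable functions form a module $\II_n$, which is $\mathrm{Int}^b_n$ in \cite{Y}.
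\end{defn}

If $\tilde f(x,\cdot)$ is $\OO$-invariant for almost all $x$, then so is its integral over $x$, by (R1). So $\int f$ is well defined. It inherits (R1), (R2) and Lemma~\ref{lem:scale}, which we apply to $\tilde f$ with $t$ fixed. Linearity over $\CC_F$ is an instance of Fubini's theorem.

The module $\II_n$ is closed under products. It is also closed under multiplication by $\psi(P(x))$ for a polynomial $P$ over $F$, since the product is represented by $\tilde f(x, t - P(x))$. Directly from the definitions,
\begin{equation}\label{eq:psi}
\psi(a+b) = \psi(a)\psi(b), \qquad \psi(a) = 1 \text{ for } a \in \MM, \qquad \int_\OO \psi = 0 .
\end{equation}
For the last equality, note that $\int_\OO \one_{x+\MM}(t)\,dx = q^{-1}\one_\OO(t)$ is $\OO$-invariant.

\begin{lem}\label{lem:orth}
Let $D$ be a disc over $F$ and let $f \in \II_n$ be invariant under translation by $D$. Then $\int f(x)\psi(x \cdot y)\,dx = 0$ for all $y \notin D^\perp$. In particular,
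\begin{equation}\label{eq:orth}
\int_D \psi(x \cdot y)\,dx = \vol(D)\,\one_{D^\perp}(y).
\end{equation}
\end{lem}
\begin{proof}
Call the first integral $I$. Since $y \notin D^\perp$, there is an $i$ such that $y_i^{-1}\OO$ lies in the $i$th factor of $D$. For $h \in \OO$, translating $x_i$ by $h/y_i$ gives $I = \psi(h)I$. Integrating over $h \in \OO$ gives $qI = 0$, by \eqref{eq:psi}. For $y \in D^\perp$ the integrand in \eqref{eq:orth} is $1$.
\end{proof}

\section{The Fourier transform}\label{sec:fourier}

For $f \in \II_n$ let $\wh f(y) = \int f(x)\psi(x \cdot y)\,dx$. The restriction of $\wh f$ to any disc is integrable. So $\wh f \in \II_n$ as soon as it has bounded support. Fubini's theorem and \eqref{eq:orth} give, for all $a \in \VF^n$ and $r \in \VF^\times$,
\begin{equation}\label{eq:mean}
\int_{r^{-1}\OO^n} \wh f(y)\,\psi(-a \cdot y)\,dy = \vol(r\MM^n)^{-1}\int_{r\MM^n} f(a+h)\,dh .
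\end{equation}

\begin{thm}[Fourier inversion]\label{thm:inv}
If $f, \wh f \in \II_n$, then $\dhat f(-a) = f(a)$ for almost all $a \in \VF^n$.
\end{thm}
\begin{proof}
Let $\wh f$ vanish outside $r_0^{-1}\OO^n$, where $r_0 \in F^\times$, and put $f_0(a) = \dhat f(-a)$. Throughout, $r$ satisfies $v(r) \geq v(r_0)$. By \eqref{eq:mean}, $f_0(a)$ is the mean of $f$ over $a + r\MM^n$. Taking $r = r_0$ shows that $f_0$ is integrable and $r_0\MM^n$-invariant. Hence $g = f - f_0$ has integral zero over every set $a + r\MM^n$.

Take a representative $\tilde g$ of $g$ and replace it by the representative
\[
G(x,t) = \tilde g(x,t) - q^{-1}\int_\OO \tilde g(x,t+s)\,ds .
\]
This operation commutes with integration in $x$ and kills functions that are $\OO$-invariant in $t$. Therefore, for all $a$, $t$ and $r$, we have the equality of real integrals
\begin{equation}\label{eq:G}
\int_{r\MM^n} G(a+h,t)\,dh = 0 .
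\end{equation}

Let $W$ be given by (R4) for $G$. By Lemma~\ref{lem:generic}, its fibers are locally constant outside a null set $Z \subseteq \VF^{n+1}$. If $(a,t) \notin Z$, then by (F1) we can choose $r \in F\gen{a,t}$ so that the integrand in \eqref{eq:G} is the constant $G(a,t)$. Hence $G(a,t) = 0$. For almost all $a$ the fiber $Z_a$ is null, by (F2). For such $a$ and every $t$, invariance under $\MM$ and (R1) give
\[
G(a,t) = q\int_\MM G(a,t+s)\,ds = 0 .
\]
So $g(a) = 0$.
\end{proof}

\begin{cor}[Plancherel formula]
If $f, \wh f, g \in \II_n$, then $\int \wh f(y)\,\wh g(-y)\,dy = \int fg$.
\end{cor}
\begin{proof}
By Fubini's theorem the left side is $\int \dhat f(-x)\,g(x)\,dx$.
\end{proof}

\begin{defn}
The \emph{Schwartz space} $\Sch_n$ consists of the $f \in \II_n$ that are \emph{locally constant}: there is a definable neighborhood $U$ of the diagonal in $\VF^n \times \VF^n$ such that $f(x) = f(y)$ for all $(x,y) \in U$.
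\end{defn}

The definition in \cite{Y} asks that $f$ be constant on a ball $\mathfrak b$ around each point. This is equivalent. By Remark~\ref{rem:yin}, the set of pairs with $f(x) = f(y)$ is a directed union of definable sets $U_i$. By compactness each $\mathfrak b \times \mathfrak b$ lies in some $U_i$, and by compactness again one $U_i$ serves for all points.

\begin{thm}\label{thm:schwartz}
The Fourier transform is an automorphism of $\Sch_n$, and $\dhat f(-a) = f(a)$ for all $f \in \Sch_n$ and all $a \in \VF^n$.
\end{thm}
\begin{proof}
Let $f \in \Sch_n$ vanish outside a disc $D$ over $F$. By Lemma~\ref{lem:uniform} there is an $r \in F^\times$ with $f(x+h) = f(x)$ for all $x \in D$ and $h \in r\MM^n$. We may assume $r\MM^n \subseteq D$, and then this holds for all $x$. By Lemma~\ref{lem:orth}, $\wh f$ vanishes outside $r^{-1}\OO^n$. By \eqref{eq:psi}, $\wh f$ is $D^\perp$-invariant. So $\wh f \in \Sch_n$, and \eqref{eq:mean} reads $\dhat f(-a) = f(a)$. Bijectivity follows.
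\end{proof}

\section{The Weil representation of $\SL_2$}\label{sec:weil}

In this section $F$ is closed under square roots. We write $|e|^{1/2} = |\sqrt e|$, which does not depend on the choice of the root. For $e \in F^\times$ put
\[
\theta_e = \int_{e^{-1/2}\OO} \psi(ez^2)\,dz, \qquad \theta = \theta_1 .
\]
Lemma~\ref{lem:scale} gives $\theta_e = \theta|e|^{-1/2}$.

\begin{lem}\label{lem:gauss}
We have $\theta^2 = 1$. If $e \in F^\times$ and the disc $D = r\OO$ contains $z_0$ and $e^{-1/2}$, then
\[
\int_D \psi\bigl(\tfrac e2 (z - z_0)^2\bigr)\,dz = \theta|e|^{-1/2}.
\]
\end{lem}
\begin{proof}
Since $\theta = \theta_{-1}$, a translation and \eqref{eq:orth} give
\[
\theta^2 = \int_\OO\int_\OO \psi\bigl((z+u)^2 - z^2\bigr)\,dz\,du = \int_\OO \psi(u^2)\,q\one_\MM(u)\,du = 1 .
\]
For the second claim, translate and rescale, using $|2| = 1$. It remains to show that $I = \int_D \psi(z^2)\,dz$ equals $\theta$ when $D \supseteq \OO$. Translating $z$ by $h \in \MM$ gives $I = \int_D \psi(z^2)\psi(2zh)\,dz$. Taking the mean over $h \in \MM$ and using \eqref{eq:orth}, we get $I = \int_D \psi(z^2)\one_\OO(z)\,dz = \theta$.
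\end{proof}

\begin{defn}[{\cite[Definitions~6.10, 6.15]{Y}}]
Let $\sigma = \mat abcd \in \SL_2(F)$ and $f \in \Sch_1$. Let $B$ be the subgroup where $c = 0$. For $\sigma \in B$ put
\[
R_\sigma f(x) = |a|^{1/2}\psi(\tfrac12 abx^2)f(ax), \qquad m(\sigma) = \theta_{1/2}\,\theta_{d/2}^{-1}\,|a|^{1/2}.
\]
For $\sigma \notin B$ put
\[
R_\sigma f(x) = \int \psi(\tfrac12 abx^2 + bcxy + \tfrac12 cdy^2)f(ax+cy)\,dy, \qquad m(\sigma) = \theta_{c/2}^{-1}.
\]
In both cases $\tilde R_\sigma = m(\sigma)R_\sigma$.
\end{defn}

For $\sigma \in B$ we have $m(\sigma) = |ad|^{1/2} = 1$. For $\sigma \notin B$ we have $m(\sigma) = \theta|c|^{1/2}$, and the substitution $z = ax+cy$ gives
\begin{equation}\label{eq:kernel}
\begin{gathered}
\tilde R_\sigma f(x) = \theta|c|^{-1/2}\int \psi(Q_\sigma(x,z))f(z)\,dz, \\
Q_\sigma(x,z) = \frac{ax^2 - 2xz + dz^2}{2c}.
\end{gathered}
\end{equation}
So every $\tilde R_\sigma$ is a unit times a composite of dilations, multiplications by functions $\psi(ex^2)$, and at most one Fourier transform. By Theorem~\ref{thm:schwartz} it is an automorphism of $\Sch_1$.

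\begin{prop}\label{prop:generic}
If $\tau \notin B$ and $\sigma\tau \notin B$, then $\tilde R_\sigma \tilde R_\tau = \tilde R_{\sigma\tau}$.
\end{prop}
\begin{proof}
Write $\sigma = \mat abcd$, $\tau = \mat{a'}{b'}{c'}{d'}$ and $\sigma\tau = \mat{a''}{b''}{c''}{d''}$. If $c = 0$, then $c'' = c'/a$ and $Q_{\sigma\tau}(x,u) = \frac12 abx^2 + Q_\tau(ax,u)$, so the claim follows from \eqref{eq:kernel}.

Suppose that $c \neq 0$. Put $e = c''/(cc')$ and $z_0 = (c'x + cu)/c''$. Then
\begin{equation}\label{eq:square}
Q_\sigma(x,z) + Q_\tau(z,u) = Q_{\sigma\tau}(x,u) + \tfrac e2 (z - z_0)^2 .
\end{equation}
Indeed, the terms involving $z$ agree because $c'' = ca' + dc'$. The terms in $xu$ cancel. The terms in $x^2$ and $u^2$ agree because $ac'' = ca'' + c'$ and $d'c'' = c'd'' + c$.

Fix $f \in \Sch_1$ and $x \in \VF$, and let $u$ range over a disc over $F$ that supports $f$. Choose a disc $D = r\OO$ over $F\gen{x}$ that supports $\tilde R_\tau f$ and contains $e^{-1/2}$ and all the resulting points $z_0$. By Fubini's theorem, \eqref{eq:square} and Lemma~\ref{lem:gauss},
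\begin{align*}
\tilde R_\sigma \tilde R_\tau f(x)
&= \theta^2|cc'|^{-1/2}\int f(u)\int_D \psi\bigl(Q_\sigma(x,z) + Q_\tau(z,u)\bigr)\,dz\,du \\
&= \theta\,|cc'e|^{-1/2}\int \psi(Q_{\sigma\tau}(x,u))f(u)\,du .
\end{align*}
Since $cc'e = c''$, this is $\tilde R_{\sigma\tau}f(x)$.
\end{proof}

\begin{thm}\label{thm:weil}
For all $\sigma, \sigma' \in \SL_2(F)$ we have $\tilde R_\sigma \tilde R_{\sigma'} = \tilde R_{\sigma\sigma'}$. Thus $\sigma \mapsto \tilde R_\sigma$ is a representation of $\SL_2(F)$ on $\Sch_1$.
\end{thm}
\begin{proof}
Let $\tau = \mat{\lambda}{-1}{1}{0}$ with $\lambda \in F$. For a given $\rho \in \SL_2(F)$, at most one $\lambda$ puts $\rho\tau$ in $B$. So we may choose $\lambda$ such that $\tau$, $\sigma'\tau$ and $\sigma\sigma'\tau$ all lie outside $B$. Three applications of Proposition~\ref{prop:generic} give
\[
\tilde R_\sigma \tilde R_{\sigma'} \tilde R_\tau = \tilde R_\sigma \tilde R_{\sigma'\tau} = \tilde R_{\sigma\sigma'\tau} = \tilde R_{\sigma\sigma'} \tilde R_\tau .
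\]
Now cancel the automorphism $\tilde R_\tau$.
\end{proof}

\begin{rem}
It follows that the multiplier of the unnormalized operators is $m(\sigma\sigma')m(\sigma)^{-1}m(\sigma')^{-1}$. With primes for the entries of $\sigma'$ and double primes for those of $\sigma\sigma'$, it equals
\[
1, \qquad |a|^{-1/2}, \qquad |a'|^{1/2}, \qquad |cc'|^{-1/2}, \qquad \theta\,|c''/cc'|^{1/2}
\]
according as $c = c' = 0$, only $c$ vanishes, only $c'$ vanishes, only $c''$ vanishes, or none of $c, c', c''$ does. Since $\theta_e = \theta|e|^{-1/2}$, these are the five values in \cite[Corollary~6.14]{Y}. So the normalized multiplier $\tilde c$ of \cite[Theorem~6.16]{Y} is identically $1$.
\end{rem}

\section{The ring of values}\label{sec:ring}

Hrushovski and Kazhdan point out that forming the Grothendieck group of unbounded sets causes collapse \cite[\S 1]{HK}. In the setting of \cite{Y}, the collapse reaches the element that is to be inverted.

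\begin{prop}\label{prop:zero}
In $\mathbf K\,\mu\VF[*]$ we have $[\OO][\MM] = 0$. Hence the rings $\hat{\mathbf K}\mathbb R$ and $\hat{\mathbf K}\mathbb C$ of \cite{Y} are zero, over any set of parameters.
\end{prop}
\begin{proof}
We ignore the coordinate axes, which are null. Let
\[
X = \{(x,y) : y \in \MM,\ xy \in \MM\}.
\]
The part of $X$ where $x \in \OO$ is $\OO \times \MM$. The map $(x,y) \mapsto (x^2y, 1/x)$ has Jacobian $1$ and sends the rest of $X$ bijectively onto $X$. So $[X] = [\OO \times \MM] + [X]$.
\end{proof}

\begin{rem}
Restricting to bounded sets does not help as long as the cross-section is kept. Split $\OO \times \MM$ into the parts $v(y) \leq v(x)$ and $v(x) < v(y)$. On the first use the map $(x/e, ey)$ with $e = \csn(v(y))$, and on the second use $(ex, y/e)$ with $e = \csn(v(x))$. Each has Jacobian $1$ and maps its part bijectively onto $\OO \times \MM$. So $[\OO \times \MM] = 2[\OO \times \MM]$.
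\end{rem}

We therefore drop the cross-section and use bounded sets, as in \cite{HK, HKring}.

\begin{defn}
Let $A_F$ be the ring generated by the classes $[Y]$ of bounded definable sets $Y \subseteq \VF^m$, $m \geq 0$, with the following relations. The class is additive and multiplicative, and it vanishes on null sets. It is invariant under definable bijections between subsets of $\VF^m$ whose Jacobian is $\pm1$ almost everywhere. Finally, $[\OO][\MM] = 1$.

A real function is an integer combination of definable families $(Y_x)$ that are bounded over bounded sets of points $x$. The value of a family at $x$ is $[Y_x]$, and its integral over a bounded set is the class of the total space. Let $(N_F)$ be the least system of ideals $N_F \subseteq A_F$ that is stable under extension of $F$ and contains the integrals of every function whose values all lie in the system. Put $\RR_F = A_F/N_F$.
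\end{defn}

\begin{prop}\label{prop:bounded}
This is an integration theory, and $\RR_F$ and $\CC_F$ are nonzero for every $F$.
\end{prop}
\begin{proof}
Rules (R1)--(R3) hold by construction. By \cite[\S 4]{HK}, every definable subset of $\VF^m$ admits a definable bijection, of Jacobian $\pm 1$, onto a set of the form $\{(z,u) : (\rv(z),u) \in W\}$ with $W$ definable in the $\RV$-sort. By compactness this can be done uniformly in a family $(Y_x)$. If $W_x = W_y$, then composing the two bijections gives $[Y_x] = [Y_y]$. This proves (R4).

To see that $\RR_F \neq 0$, write $\xi \in A_F$ in terms of sets defined with a tuple $s$ of parameters from $F$. Let $L$ be a finite extension of $\Q_p$, with Haar measure normalized by $\mu(\OO_L)\mu(\MM_L) = 1$. Substitute a tuple $s'$ from $L$ for $s$, and replace each set by the measure of its $L$-points. Call $\xi$ \emph{negligible} if, for some $s$ and some formula $\phi$ true of $s$, the resulting real number is $0$ for all large $p$, all $L$, and all $s'$ that satisfy $\phi$ in $\Q_p^{\alg}$.

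This notion respects the relations of $A_F$. Indeed, a sentence true in residue characteristic $0$ holds in $\Q_p^{\alg}$ for all large $p$. A definable bijection preserves $L$-points, because $L$ is henselian of characteristic $0$ and hence definably closed. If its Jacobian is $\pm1$ then it preserves $\mu$, being analytic outside a hypersurface. So the negligible elements form a system of ideals, which is stable under extension of $F$.

Suppose that all values of $f$ are negligible. Elements of $F\gen{x}$ are definable functions of $x$, so each witness can be taken to be a formula in $x$ and parameters from $F$. By compactness finitely many such formulas cover all $x$. The specialized integrand then vanishes identically, and the integrals of $f$ are negligible by the classical Fubini theorem. Hence every element of $N_F$ is negligible. But $1$ is not, since a formula true of $s$ is satisfied in $\Q_p^{\alg}$, and thus by a tuple from some $L$, for all large $p$.

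So $\RR_F \neq 0$. It follows that $\one_\MM$ is not $\OO$-invariant, and so $\CC_F \neq 0$.
\end{proof}

\section{Some technicalities}\label{sec:tech}

Both lemmas below concern definable sets only. They hold with or without a cross-section. We write $K = F^{\alg}$.

\begin{lem}\label{lem:uniform}
Let $U$ be a definable neighborhood of the diagonal in $\VF^n \times \VF^n$ and let $D$ be a disc over $F$. There is an $r \in F^\times$ such that $(x,x+h) \in U$ for all $x \in D$ and $h \in r\MM^n$.
\end{lem}
\begin{proof}
Pick $\varpi \neq 0$ with $v(\varpi) > v(K^\times)$, in the image of $\csn$ if there is a cross-section. The field $K_1 = K(\varpi)^{\alg}$ has value group $v(K^\times) + \Q\,v(\varpi)$, so it is an elementary substructure by (F1).

The elements of $K_1$ whose value is bounded below by an element of $v(K^\times)$ form a valuation ring. On $K(\varpi)$ this is the $\varpi$-adic valuation ring. So its residue field is algebraic over $K$, and hence equals $K$. Thus every $x \in D \cap K_1^n$ has the form $x_0 + \varepsilon$, where $x_0 \in K^n$ and the coordinates of $\varepsilon$ have values above $v(K^\times)$.

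As $K$ is an elementary substructure, there is a ball $\mathfrak b$ around $x_0$, with radius in $v(K^\times)$, such that $\mathfrak b \times \mathfrak b \subseteq U$. This ball contains $x + \varpi\MM^n$. So $r = \varpi$ has the required property in $K_1$, and therefore in $\VF$. The property passes to elements of larger value, so (F1) provides an $r \in F^\times$.
\end{proof}

\begin{lem}\label{lem:generic}
Let $W \subseteq \VF^n \times \RV^m$ be definable. Then $x \mapsto W_x$ is locally constant outside a null set.
\end{lem}
\begin{proof}
The set $Z$ where local constancy fails is definable. If it is not null, then by (F2) and (F1) it contains a ball defined over $K$. After an affine change of coordinates over $K$ we may assume $\OO^n \subseteq Z$.

Let $K'$ be generated by $K$ and the image of $\csn$, or let $K' = K$ if there is no cross-section. Then $K'$ has the same residue field as $K$. To see this, write $\Gamma = v(K^\times) \oplus \Delta$. Every element of $K'$ is a quotient of sums $\sum k_i\csn(\delta_i)$ with $k_i \in K$ and distinct $\delta_i \in \Delta$, and the nonzero terms of such a sum have distinct values.

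Choose $a \in \OO^n$ whose residues are algebraically independent over this residue field, and let $a' \in a + \MM^n$. A nonzero $P \in K'[x]$ can be scaled so that its coefficients lie in $\OO$ and one of them is a unit. Its reduction then does not vanish at the residue of $a$. Hence $\rv(P(a')) = \rv(P(a))$.

Fix $u \in \RV^m$. By induction on terms over $K$, each $\RV$-valued term takes the same value at $(a,u)$ and at $(a',u)$, and each $\VF$-valued term takes the values $P(a)$ and $P(a')$ for a single $P \in K'[x]$. By quantifier elimination, $W_{a'} = W_a$. So $a \notin Z$, a contradiction.
\end{proof}

\end{document}
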